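\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proba}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Ca}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
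\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Capacity of exceptional sets for matrix products]{Capacity of the exceptional sets for holomorphic families of matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37H15, 31A15. Secondary: 60B20, 47B80.}
\keywords{Logarithmic capacity, parametric Furstenberg theorem, bifurcation measure.}

\begin{abstract}
We study ergodic products of $d\times d$ matrices that depend holomorphically on a parameter, and the random set of parameters at which the singular values do not follow the Lyapunov exponents. The capacity of this set is governed by the bifurcation measure, the Laplacian of the sum of the top $k$ exponents. If this measure charges a Borel set on which the $k$-th and $(k+1)$-st exponents differ, then almost surely the gap between the corresponding singular values collapses on a subset of positive capacity. No independence, monotonicity or self-adjointness is assumed. Given a logarithmic rate of convergence in the Furstenberg--Kesten theorem, we find an exact formula for the capacity of the exceptional set in every open set.

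As applications, we obtain non-Lyapunov behaviour for the higher exponents of Anderson models on a strip, a characterization of stable families of Kleinian groups, and full capacity for isotropic random products in any dimension. We also show that the irregular phases of an analytic one-frequency cocycle with a gap form a set that is either empty or of full capacity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The setting}
Let $\sigma$ be an ergodic measure-preserving transformation of a probability space $(\Omega,\Pp)$, and let $D\subset\C$ be open. Consider a map $A:\Omega\times D\to GL(d,\C)$ that is measurable in $\omega$ and holomorphic in $z$. We always assume that $A$ and $A^{-1}$ are bounded on $\Omega\times K$ for every compact $K\subset D$. Put
$$
T_n(\omega,z)=A(\sigma^{n-1}\omega,z)\cdots A(\omega,z),
$$
and write $s_1\ge\dots\ge s_d$ for the singular values of a matrix. By the Furstenberg--Kesten theorem, for each fixed $z$ the sequence $\frac1n\log s_i(T_n)$ converges almost surely to the Lyapunov exponent $\lambda_i(z)$. We are interested in what happens when $\omega$ is fixed and $z$ varies. For $1\le k<d$ let
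$$
L_k=\lambda_1+\dots+\lambda_k,\qquad G_k=\{z\in D\mid \lambda_k(z)>\lambda_{k+1}(z)\}.
$$

\begin{defn}
The \emph{exceptional set} and the \emph{collapse set} of index $k$ are
\begin{align*}
S^k_e(\omega)&=\Big\{z\in D \ \Big|\ \tfrac1n\log\|{\wedge}^kT_n(\omega,z)\| \text{ does not converge to } L_k(z)\Big\},\\
S^k_0(\omega)&=\Big\{z\in G_k \ \Big|\ \liminf_{n\to\infty}\frac1n\log\frac{s_k(T_n(\omega,z))}{s_{k+1}(T_n(\omega,z))}=0\Big\}.
\end{align*}
\end{defn}

Almost surely $S_0^k\subset S_e^k$; see Lemma~\ref{l.inclusion}. By Fubini's theorem, these sets are almost surely null for any finite measure chosen in advance. A finer way to measure them is the logarithmic capacity. Let $\Proba(X)$ be the set of probability measures with compact support in a bounded set $X\subset\C$, and let
$$
I(\mu,\mu')=\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu'(w),\qquad I(\mu)=I(\mu,\mu).
$$
We will use the usual capacity and its version relative to a measure $\nu$:
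$$
\Ca(X)=\sup_{\mu\in\Proba(X)}e^{-I(\mu)},\qquad
\Ca\nolimits_\nu(X)=\sup_{\mu\in\Proba(X),\ \mu\ll\nu}e^{-I(\mu)},
$$
with $\sup\emptyset=0$. The second quantity is a close relative of the minimal carrier capacity from the theory of orthogonal polynomials~\cite{ST}. A set $X$ has \emph{full capacity} in an interval $J$ if $\Ca(X\cap J)=\Ca(J)$.

Exceptional parameters were found by Goldsheid~\cite{Go} for Schr\"odinger cocycles. Gorodetski and Kleptsyn~\cite{GK} treated independent, non-uniformly hyperbolic $SL(2,\R)$ matrices that depend monotonically on a real parameter. They proved that $S_0^1$ is residual, while $S_e^1$ has zero Hausdorff dimension. Goldsheid and Sodin~\cite{GS} obtained residuality and, under a large deviation estimate, sharper upper bounds for the middle exponent of matrix Schr\"odinger cocycles. Sodin~\cite{So} showed that these bounds are optimal. Whether the exceptional set has zero capacity is a question that comes from Simon's work~\cite{Si}; see the discussion in~\cite{GS}. Kleptsyn and Quintino~\cite{KQ} and Quintino~\cite{Q} proved full capacity for model $G_\delta$-sets and predicted the same for the exceptional sets themselves. The capacity of the exceptional set is described as unknown in~\cite{WZZ}.

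The works just cited produce exceptional parameters from a self-adjoint operator or from a monotone rotation. Neither is available in general. We use instead the following object. The function $L_k$ is locally bounded, and it is subharmonic as the decreasing limit of $2^{-n}\E\log\|{\wedge}^kT_{2^n}\|$; see~\cite{CS}.

\begin{defn}
The \emph{bifurcation measure} of index $k$ is $\nu_k=\frac1{2\pi}\Delta L_k$.
\end{defn}

For scalar Schr\"odinger cocycles, $\nu_1$ is the density of states. For random walks on groups this measure was introduced by Deroin and Dujardin~\cite{DD}; see~\cite{MB} for higher rank. A link between it and exceptional parameters was suggested in~\cite[Section~1.4]{GK}.

\subsection{Statement of results}
Our main theorem needs no assumptions beyond those made above.

\begin{theorem}[Lower bound]\label{t.lower}
Let $1\le k<d$, and let $F\subset G_k$ be a bounded Borel set. Then almost surely
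$$
\Ca(S_0^k(\omega)\cap F)\ge\Ca\nolimits_{\nu_k}(F).
$$
In particular, if $\nu_k(F)>0$, then $S_0^k(\omega)\cap F$ almost surely has positive capacity.
\end{theorem}

The set $F$ is arbitrary. For instance, it can be a real interval, even if most of $\nu_k$ lies off the real line. The gap condition cannot be dropped: the constant cocycle $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ has no exceptional parameters, although $\nu_1\neq0$.

In open sets the bound is sharp under a very weak quantitative hypothesis. We say that the \emph{Dini condition} holds if for every compact $K\subset D$
\begin{equation}\label{eq:Dini}
\sum_{n=1}^\infty\frac1n\,\sup_{z\in K}\E\Big|\frac1n\log\|{\wedge}^kT_n(\cdot,z)\|-L_k(z)\Big|<\infty.
\end{equation}
A rate $(\log n)^{-1-\eps}$ is enough for this.

\begin{theorem}[Capacity formula]\label{t.formula}
Assume~\eqref{eq:Dini}. Then almost surely, for every bounded open $U\subset D$, we have $\Ca(S_e^k(\omega)\cap U)\le\Ca_{\nu_k}(U)$. If moreover $\nu_k(D\setminus G_k)=0$, then almost surely, for every such $U$,
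\begin{equation}\label{eq:formula}
\Ca(S_0^k(\omega)\cap U)=\Ca(S_e^k(\omega)\cap U)=\Ca\nolimits_{\nu_k}(U).
\end{equation}
\end{theorem}

For independent matrices this gives a parametric Furstenberg theorem in every dimension.

\begin{theorem}[Random products]\label{t.random}
Let the functions $A(\sigma^j\omega,\cdot)$, $j\ge0$, be independent. Assume that for every $z\in D$ we have $\lambda_k(z)>\lambda_{k+1}(z)$, and that no nonzero proper subspace of $\wedge^k\C^d$ is almost surely invariant under $\wedge^kA(\omega,z)$. Then \eqref{eq:formula} holds. In particular, the exceptional set has zero capacity in $U$ if and only if $L_k$ is harmonic in~$U$.
\end{theorem}

For example, take a non-trivial holomorphic family of non-elementary, generically faithful representations of a finitely generated group in $SL(2,\C)$, and the simple random walk on this group. By~\cite[Theorem~A]{DD}, $\supp\nu_1$ is the bifurcation locus of the family. So a representation is quasiconformally stable in the family if and only if the exceptional set has zero capacity in some neighbourhood of it.

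Next, consider the matrix Schr\"odinger cocycle
$$
A(\omega,z)=\begin{pmatrix}z-V(\omega)&-1\\1&0\end{pmatrix},
$$
where $V$ is a bounded function with values in real symmetric $W\times W$ matrices. By~\cite[Theorem~3]{GS}, $\nu_k(\C)=k$ for $k\le W$. Theorem~\ref{t.lower} therefore gives the following.

\begin{cor}\label{c.strip}
Suppose that $\lambda_1(z)>\dots>\lambda_W(z)>0$ for all $z\in\C$. Then almost surely, for each $k\le W$, the set $S_0^k(\omega)$ has positive capacity in every open disc that meets the nonempty set $\supp\nu_k$.
\end{cor}

According to~\cite[Section~1]{GS}, the hypothesis holds for i.i.d.\ potentials whose support is irreducible and contains two matrices with a rank one difference. Goldsheid and Sodin ask~\cite[Problem~1.1]{GS} whether, for $j<W$, the convergence $\frac1n\log s_j\to\lambda_j$ almost surely holds for all $z\in\C$. Under the hypotheses of Corollary~\ref{c.strip} it fails for $j=1$, and for at least one of any two consecutive indices.

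We now turn to real parameters, with no monotonicity assumed.

\begin{theorem}[Real parameter]\label{t.real}
Let $J\subset D$ be a compact real interval.
\begin{enumerate}
\item Suppose that $A(\omega,a)\in SL(2,\R)$ and $\lambda_1(a)>0$ for $a\in J$, and that the rotation number is not constant on $J$. Then $\Ca(S_0^1(\omega)\cap J)>0$ almost surely.
\item Let $T_n(z)=O_nB_n(z)\cdots O_1B_1(z)$, where all the factors are independent, the $O_j$ are Haar distributed on $O(d)$, and the $B_j$ are identically distributed and real on $J$. Suppose that for almost every $a\in J$ the matrix $B_1(a)$ is not almost surely conformal, and $B_1(a)^{-1}B_1'(a)$ is not almost surely scalar. Then $S_0^1(\omega)$ almost surely has full capacity in $J$.
\end{enumerate}
\end{theorem}

A deterministic choice such as $B_j(a)=\diag(a,1,\dots,1)$, $a>0$, is allowed in part~(2).

Finally, the phase of a quasi-periodic cocycle can serve as the parameter. It is known that such a cocycle can have a residual set of irregular phases; see Furman~\cite{Fu}, who builds on examples of Herman.

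\begin{theorem}[Quasi-periodic dichotomy]\label{t.qp}
Let $\alpha$ be irrational, let $B:\R/\Z\to GL(d,\C)$ be analytic, and put $B_n(x)=B(x+(n-1)\alpha)\cdots B(x)$. Assume that $\lambda_k>\lambda_{k+1}$. Then exactly one of the following holds:
\begin{enumerate}
\item the cocycle has a dominated splitting of index $k$, and $\frac1n\log\|{\wedge}^kB_n(x)\|\to L_k$ uniformly in $x$;
\item the set of $x$ with $\liminf_n\frac1n\log\frac{s_k(B_n(x))}{s_{k+1}(B_n(x))}=0$ has full capacity in every interval.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether \eqref{eq:Dini} can be removed from Theorem~\ref{t.formula}. Note also that holomorphic dependence is essential for our method, whereas $C^1$ dependence is allowed in~\cite{GK}.
\end{remark}

\subsection{Plan of the paper}
In Section~\ref{s.redistribution} we reduce Theorem~\ref{t.lower} to the construction of measures of bounded energy on the open sets that generate $S_0^k$. The reduction combines a zero-one law with the re-distribution scheme of~\cite{KQ}.

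These measures are built in Section~\ref{s.measures} by Frostman's construction, carried out on the time axis separately for each parameter. The input it needs is an upper bound for the circular increment of $L_k$ by the circular increments of finite pieces of the product. This bound is proved in Section~\ref{s.cutting}.

Section~\ref{s.upper} contains the proof of Theorem~\ref{t.formula}. Theorems~\ref{t.random}, \ref{t.real} and~\ref{t.qp} are deduced in Section~\ref{s.applications}.

\section{Re-distribution}\label{s.redistribution}

We first fix conventions for Sections~\ref{s.redistribution}--\ref{s.upper}. The ratio $s_1/s_2$ for $\wedge^kT$ equals the ratio $s_k/s_{k+1}$ for $T$. Replacing $A$ by $\wedge^kA$, we assume that $k=1$ and write $L,\nu,G,S_0,S_e$. Capacities involve only compactly supported measures, so we may replace $D$ by the members of an exhaustion. Rescaling $z$ multiplies all capacities by the same factor. Thus we assume that
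$$
\diam D<\tfrac12,\qquad \|A^{\pm1}\|\le M\ \text{ on }\Omega\times D,
$$
and that each $z$-derivative of $A$ is bounded on $\Omega\times D$. In particular, the logarithmic kernel is positive on $D$. Passing to the two-sided extension of the stationary sequence $A(\sigma^j\omega,\cdot)$, we also assume that $\sigma$ is invertible.

We write $|\mu|$ for the mass of a measure, $H^1$ for the real Sobolev space $W^{1,2}(\C)$, and $H^{-1}$ for its dual Hilbert space. The following facts are standard; see~\cite{AH,Ra}.
\begin{enumerate}
\item[(P1)] For positive measures on $D$, the squared norm $\|\mu\|^2$ in $H^{-1}$ is comparable to $I(\mu)$. Convergence of such measures in $H^{-1}$ implies weak convergence and convergence of masses and energies. (The kernel of this norm differs from $\frac1{2\pi}\log\frac1{|z-w|}$ by a continuous function.)
\item[(P2)] We identify functions in $H^1$ with their quasi-continuous representatives. Then the pairing of $\varphi\in H^1$ with a measure $\mu$ of finite energy is $\int\varphi\,d\mu$. If $\sum_j\|\varphi_j\|_{H^1}^2<\infty$, then $\varphi_j\to0$ outside a polar set.
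\item[(P3)] Let $V$ be subharmonic in $D$ with $|V|\le1$. Then $V\in H^1_{\rm loc}(D)$. The restriction of $\Delta V$ to a compact set $K\subset D$ has mass and logarithmic potential bounded above by a constant depending only on $K$ and $D$.
\end{enumerate}
By (P3), $\nu$ has finite energy on compact sets. Hence $\Ca_\nu(F)>0$ if and only if $\nu(F)>0$.

The set $S_0(\omega)$ is the intersection of $G$ with the decreasing open sets
$$
U_m(\omega)=\{z\in D\mid s_1(T_n(\omega,z))<e^{n/m}s_2(T_n(\omega,z))\ \text{ for some }n\ge m\}.
$$
For a relatively compact Borel set $X\subset D$, let $\cC(X)$ be the cone of measures $g\nu$, where $g\ge0$ is a bounded Borel function that vanishes outside $X$. The main step is the following statement, in which it is essential that the constants do not depend on $m$.

\begin{proposition}\label{p.measures}
Let $F\subset G$ be compact, with $\nu(F)>0$. There are $c,C>0$ with the following property. For every $m$ and almost every $\omega$ there are arbitrarily large $N$ and measures $\theta_j\in\cC(F\cap U_m(\sigma^j\omega))$, $0\le j<7N$, such that
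$$
\sum_j|\theta_j|\ge cN,\qquad \sum_jI(\theta_j)\le CN.
$$
\end{proposition}

Its proof occupies the next two sections. Assuming it for now, we show that any measure in $\cC(F)$ can be moved onto $U_m(\omega)$ with an arbitrarily small change of energy.

\begin{lemma}\label{l.dense}
Let $F\subset G$ be compact. Almost surely, for every $m$, the closure $\cC_m(\omega)$ of $\cC(F\cap U_m(\omega))$ in $H^{-1}$ contains $\cC(F)$.
\end{lemma}

\begin{proof}
Let $\cC_\infty(\omega)$ be the intersection of the decreasing closed convex cones $\cC_m(\omega)$. Let $P_m(\omega)$, $m\le\infty$, be the nearest point projections onto these cones. Projections onto decreasing closed convex sets in a Hilbert space converge, so $P_m(\omega)x\to P_\infty(\omega)x$ for every $x\in H^{-1}$.

We claim that $\cC_\infty(\omega)$ is not random. By (P3) and the Schur test, $g\mapsto g\nu$ is continuous from $L^2(\nu|_F)$ to $H^{-1}$. So for a suitable countable family of bounded $g_i\ge0$ on $F$, the measures $\mathbf 1_{U_m(\omega)}g_i\nu$ are dense in $\cC_m(\omega)$ for all $\omega$. Therefore $\dist(x,\cC_m(\omega))$ is measurable for $m\le\infty$.

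The ratios $s_1/s_2$ for $T_n(\sigma\omega,z)$ and $T_{n+1}(\omega,z)$ differ by a factor of at most $M^4$. Hence for each $m$ we have $U_{m'}(\sigma\omega)\subset U_m(\omega)$ for large $m'$, and so $\cC_\infty(\sigma\omega)\subset\cC_\infty(\omega)$. By ergodicity, $\dist(x,\cC_\infty(\omega))$ is almost surely constant. Taking $x$ from a countable dense set, we see that $\cC_\infty(\omega)$ almost surely equals a fixed cone $\cC_\infty$.

Suppose that some $\mu\in\cC(F)$ is not in $\cC_\infty$, and put $\eta=\mu-P_\infty\mu$. Then $P_\infty\eta=0$ and $\langle\eta,\mu\rangle=\|\eta\|^2>0$. Let $\varphi\in H^1$ represent the functional $\langle\eta,\cdot\rangle$. As $\int\varphi\,d\mu>0$, we have $\varphi\ge\delta>0$ on a compact set $F'\subset F$ with $\nu(F')>0$. Apply Proposition~\ref{p.measures} to $F'$. Since $\theta_j\in\cC_m(\sigma^j\omega)$,
\begin{multline*}
\delta cN\le\sum_j\langle\eta,\theta_j\rangle\le\sum_j\langle P_m(\sigma^j\omega)\eta,\theta_j\rangle\\
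\le\Big(\sum_{j<7N}\|P_m(\sigma^j\omega)\eta\|^2\Big)^{1/2}(C'N)^{1/2}.
\end{multline*}
By the Birkhoff theorem, $\E\|P_m\eta\|^2\ge\delta^2c^2/(7C')$ for every $m$. But $\|P_m(\omega)\eta\|\le\|\eta\|$, and $P_m(\omega)\eta\to0$ almost surely. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
By truncating densities, we can approach the supremum in the definition of $\Ca_\nu(F)$ along a sequence of compactly supported measures with bounded densities. So it suffices to take a compact $F\subset G$ and a probability measure $\mu_0\in\cC(F)$, and to prove that $\Ca(S_0(\omega)\cap F)\ge e^{-I(\mu_0)}$ almost surely.

Fix $\omega$ as in Lemma~\ref{l.dense}, and $\delta>0$. We iterate as in~\cite[Section~2]{KQ}. Starting with $W_0=\C$, we construct open sets $W_m$ and probability measures $\mu_m\in\cC(F)$ with
$$
\supp\mu_m\subset W_m,\qquad \overline{W}_m\subset W_{m-1}\cap U_m(\omega),\qquad I(\mu_m)\le I(\mu_{m-1})+2^{-m}\delta.
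$$
At step $m$, Lemma~\ref{l.dense} gives measures in $\cC(F\cap U_m(\omega))$ that converge to $\mu_{m-1}$ in $H^{-1}$. By (P1), their energies tend to $I(\mu_{m-1})$, and the masses they give to $W_{m-1}$ tend to~$1$. Take one far in this sequence, restrict it to a large compact subset of $W_{m-1}\cap U_m(\omega)$, and normalize. Restriction does not increase the energy, so this gives a suitable $\mu_m$. Let $W_m$ be a small neighbourhood of its support.

A weak limit point $\mu_\infty$ of the $\mu_m$ is a probability measure on the compact set $F\cap\bigcap_m\overline W_m\subset S_0(\omega)$. The energy is lower semicontinuous, so $I(\mu_\infty)\le I(\mu_0)+\delta$. It remains to let $\delta\to0$.
\end{proof}

\section{Measures of bounded energy}\label{s.measures}

In this section we prove Proposition~\ref{p.measures}, up to one inequality that is left to Section~\ref{s.cutting}.

If $s_1(T)>s_2(T)$, let $H(T)$ be the hyperplane orthogonal to the direction most expanded by $T$. For $\|A^{\pm1}\|\le M$ we have
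\begin{equation}\label{eq:hyperplanes}
\sin\angle(H(AT),H(T))\le M^2\,s_2(T)/s_1(T)
\end{equation}
whenever both hyperplanes are defined. Indeed, a unit vector $u\in H(T)$ satisfies $|ATu|\le Ms_2(T)$, while $|ATu|\ge M^{-1}s_1(T)\dist(u,H(AT))$. This is the usual estimate from the proof of the Oseledets theorem~\cite{Rag}. It is also the starting point of the residuality proof in~\cite[Theorem~2]{GS}. We write $H(\omega,z)=\lim_nH(T_n(\omega,z))$ when the limit exists.

For a hyperplane $H$, let $y(T,H)$ be the logarithm of the norm of the map $\C^d/H\to\C^d/TH$ induced by $T$, and let
$$
\kappa(T,H)=\|{\wedge}^2T\|\,e^{-2y(T,H)}.
$$
Note that $y(T'T,H)=y(T',TH)+y(T,H)$. For each $z\in G$, the Oseledets theorem shows that almost surely $H(\omega,z)$ exists, $A(\omega,z)H(\omega,z)=H(\sigma\omega,z)$, and
\begin{equation}\label{eq:Oseledets}
\tfrac1n\,y(T_n,H(\omega,z))\to L(z),\qquad \tfrac1n\log\kappa(T_n,H(\omega,z))\to\lambda_2(z)-\lambda_1(z).
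\end{equation}

Let $F$ be as in Proposition~\ref{p.measures}. Choose $\gamma>0$ such that $\lambda_1-\lambda_2\ge3\gamma$ on a part of $F$ of positive $\nu$-measure, and define $\eps>0$ by
\begin{equation}\label{eq:eps}
1000\,\eps\,(\gamma+4\log M)=\gamma/10.
\end{equation}
Given $n_0$, let $\Omega(z)$ be the event that
$$
\frac{s_2(T_n)}{s_1(T_n)}\le e^{-\gamma n}\ \text{ for all } n\ge n_0,\qquad\text{and}\qquad \kappa(T_{n_0},H(\omega,z))\le e^{-2\gamma n_0}.
$$
Where $\lambda_1-\lambda_2\ge3\gamma$, its probability tends to $1$ as $n_0\to\infty$. So we can fix $n_0$ and a compact set $K\subset F$ such that
$$
\nu(K)>0,\qquad K=\supp(\nu|_K),\qquad \Pp(\Omega(z))\ge1-\eps\ \text{ for all }z\in K.
$$
Until the end of Section~\ref{s.cutting}, constants $c,C$ may depend on $A,K,\gamma,n_0$. They do not depend on $m,\omega,z$, or on the parameters $r,\ell,N$ introduced below.

\begin{defn}
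A pair $(\omega,z)$ is \emph{typical} if $H(\omega,z)$ exists and $\kappa(T_{n_0}(\omega,z),H(\omega,z))\le e^{-\gamma n_0}$. When $\omega$ and $z$ are given, a site $j\ge0$ is called typical if $(\sigma^j\omega,z)$ is typical.
\end{defn}

Apart from finitely many rare events, atypical behaviour forces $z$ into~$U_m$.

\begin{lemma}\label{l.net}
For every $m$ there is a finite set $Z\subset K$ such that each $z\in K$ has a point $z'\in Z$ with the following property: if $\omega\in\Omega(z')$ and $z\notin U_m(\omega)$, then $(\omega,z)$ is typical.
\end{lemma}

\begin{proof}
If $z\notin U_m(\omega)$, then $s_2/s_1\le e^{-n/m}$ for all the matrices $T_n(\omega,z)$ with $n\ge m$. If $\omega\in\Omega(z')$, a similar bound holds at $z'$. Given $\delta>0$, we use \eqref{eq:hyperplanes} to find $n_1=n_1(m,\delta)$ such that, at both parameters, $H(\omega,\cdot)$ is $\delta$-close to $H(T_{n_1}(\omega,\cdot))$ and $s_2(T_{n_1})\le s_1(T_{n_1})/2$.

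The map $T\mapsto H(T)$ is uniformly continuous on the compact set $\{\|T^{\pm1}\|\le M^{n_1},\ s_2\le s_1/2\}$. The functions $T_{n_0}(\omega,\cdot)$ and $T_{n_1}(\omega,\cdot)$, $\omega\in\Omega$, are equicontinuous on $K$. Let $Z$ be a sufficiently fine net in $K$, and let $z'$ be its point nearest to $z$. Then the pairs $(T_{n_0},H)$ at $z$ and at $z'$ are $3\delta$-close. For small $\delta$, the values of $\kappa$ at these pairs differ by less than $e^{-\gamma n_0}-e^{-2\gamma n_0}$.
\end{proof}

We will detect $\nu$ through circular means. Let $0<r\le\frac12\dist(K,\partial D)$. Write $\cM_ru(z)$ for the mean of $u$ over the circle $|w-z|=r$, and put
$$
\delta_ru=\cM_ru-u,\qquad p_r\mu(z)=\int\log^+\frac r{|z-w|}\,d\mu(w).
$$
For subharmonic or smooth $u$, Jensen's formula reads
\begin{equation}\label{eq:Jensen}
\delta_ru=\tfrac1{2\pi}\,p_r(\Delta u)\quad\text{on }K.
\end{equation}

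\begin{lemma}\label{l.reference}
For each such $r$ there is $\mu\in\cC(K)$ with the following properties:
\begin{enumerate}
\item $\int\delta_rL\,d\mu\ge\nu(K)/2$ and $|\mu|\le Cr^{-2}$;
\item if $V$ is subharmonic in $D$ and $|V|\le1$, then the measure $(\delta_rV)\mu$ has mass at most $C$, and its logarithmic potential is at most $C$ on $D$.
\end{enumerate}
\end{lemma}

We prove this lemma at the end of the section. Next we set up the time axis. Intervals of time consist of integers. For an interval $J$ we write $|J|$ for the number of its sites, and $3J$, $5J$ for the concentric intervals that are three and five times as long. Take a large integer $\ell$, and let $N=2^p\ell$ with $p\to\infty$. The \emph{dyadic intervals} are those obtained from
$$
J_0=[4N,5N)
$$
by repeated halving, down to length $\ell$. For a fixed $\omega$, put
\begin{gather*}
T_{a,b}(z)=T_{b-a}(\sigma^a\omega,z),\qquad v_{a,b}=\log\|T_{a,b}\|_{\HS},\\
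V_J=\frac1{|J|^2}\sum_{a,b\in3J,\ a<b}v_{a,b},\qquad c_J=\delta_rV_J,
\end{gather*}
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. The functions $v_{a,b}$ are smooth and subharmonic, so $c_J\ge0$. Since $|V_J|\le C|J|$, Lemma~\ref{l.reference} shows that
\begin{equation}\label{eq:cJ}
c_J\,\mu\ \text{ has mass and logarithmic potential at most }C|J|.
\end{equation}

\begin{defn}
A dyadic interval $J$ is \emph{heavy} for $z$ if $5J$ contains more than $20\eps|J|$ atypical sites. It is \emph{admissible} for $z$ if no strictly larger dyadic interval containing it is heavy.
\end{defn}

Maximal heavy intervals are admissible. So is every dyadic interval that contains an admissible one.

\begin{proposition}\label{p.partition}
For every sufficiently large $\ell$ there is $r>0$ with the following property. For each $z\in K$ and almost every $\omega$, every partition $\mathcal Q$ of $J_0$ into dyadic intervals admissible for $z$ satisfies
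$$
N\,\delta_rL(z)\le C\sum_{J\in\mathcal Q,\ |J|>\ell}c_J(z)+C\,\frac{r^2N}{\ell}+o(N).
$$
The term $o(N)$ may depend on $\omega,z,\ell$, but not on $\mathcal Q$.
\end{proposition}

This is the inequality proved in Section~\ref{s.cutting}. It says that any cover of the heavy intervals is expensive, which is the hypothesis of Frostman's lemma.

\begin{proof}[Proof of Proposition~\ref{p.measures}]
Fix $m$, and let $Z$ be given by Lemma~\ref{l.net}. Take a large $\ell$, the corresponding $r$ from Proposition~\ref{p.partition}, and $\mu$ from Lemma~\ref{l.reference}. By Fubini's theorem, for almost every $\omega$ the conclusion of Proposition~\ref{p.partition} holds for $\mu$-almost every $z$.

\emph{Step 1: discarding the rare events.}
Call a dyadic interval $J$ \emph{deviant} if, for some $z'\in Z$, more than $10\eps|J|$ sites $j\in5J$ satisfy $\sigma^j\omega\notin\Omega(z')$. Let $\cN$ be the family of maximal deviant intervals. It does not depend on $z$.

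Let $\mathcal B_\ell$ be the event that, for some $z'\in Z$ and some interval $W\ni0$ with $|W|\ge\ell$, more than $2\eps|W|$ sites $j\in W$ satisfy $\sigma^j\omega\notin\Omega(z')$. By the Birkhoff theorem for $\sigma$ and $\sigma^{-1}$, we have $\Pp(\mathcal B_\ell)\to0$ as $\ell\to\infty$. If $j$ belongs to a deviant interval, then $\sigma^j\omega\in\mathcal B_\ell$. So \eqref{eq:cJ} and the Birkhoff theorem give, almost surely,
\begin{equation}\label{eq:deviant}
\sum_{J\in\cN}\int c_J\,d\mu\le C\sum_{J\in\cN}|J|\le C\,\Pp(\mathcal B_\ell)N+o(N).
\end{equation}

Call $J$ a \emph{target} for $z$ if it is a maximal heavy interval that is not contained in a member of $\cN$. Targets are pairwise disjoint. A target is heavy and not deviant, so Lemma~\ref{l.net} gives
\begin{equation}\label{eq:target}
\#\{j\in5J\mid z\in U_m(\sigma^j\omega)\}\ge10\eps|J|.
\end{equation}

\emph{Step 2: Frostman weights.}
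Fix $z$. Put $h_J=c_J(z)$ if $J$ is a target, and $h_J=0$ if $J$ contains no target. For any other $J$, with halves $J'$ and $J''$, put
$$
h_J=\min(c_J(z),\,h_{J'}+h_{J''}).
$$
Let $h(z)=h_{J_0}$. Send the mass $h(z)$ down the dyadic tree, dividing it at each step in proportion to $h_{J'}$ and $h_{J''}$, until it reaches the targets. By induction, the mass that enters $J$ is at most $h_J$. Let $w_J(z)$ be the mass received by $J$ if $J$ is a target, and zero otherwise. These are bounded Borel functions of $z$, and
\begin{equation}\label{eq:Frostman}
\sum_Jw_J=h,\qquad \sum_{J\subset J'}w_J\le c_{J'}\quad\text{for every dyadic }J'.
\end{equation}

Unfolding the recursion, we find a family $\mathcal J$ with $h(z)=\sum_{J\in\mathcal J}c_J(z)$, such that every target lies in a member of $\mathcal J$ and every member contains a target. In particular, its members are admissible. Add to $\mathcal J$ the admissible members of $\cN$, and keep the maximal intervals of the resulting family. Every maximal heavy interval lies in one of them. The rest of $J_0$ therefore consists of admissible intervals of length $\ell$. Applying Proposition~\ref{p.partition} to this partition, we get
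$$
h(z)+\sum_{J\in\cN}c_J(z)\ge cN\delta_rL(z)-C\frac{r^2N}\ell-o(N).
$$
The left hand side is nonnegative. By Fatou's lemma, Lemma~\ref{l.reference}(1) and~\eqref{eq:deviant},
$$
\liminf_{N\to\infty}\frac1N\int h\,d\mu\ge\frac{c\,\nu(K)}2-\frac C\ell-C\,\Pp(\mathcal B_\ell).
$$
Choose $\ell$, depending on $m$, so that the right hand side exceeds $c\,\nu(K)/4$.

\emph{Step 3: the measures.}
For $0\le j<7N$ define
$$
\theta_j=\mathbf 1_{U_m(\sigma^j\omega)}\sum_{J:\ j\in5J}\frac{w_J}{|J|}\,\mu\ \in\ \cC(K\cap U_m(\sigma^j\omega)).
$$
All the intervals $5J$ lie in $[0,7N)$. By \eqref{eq:target}, for large $N$,
$$
\sum_j|\theta_j|\ge10\eps\int h\,d\mu\ge 2\eps c\,\nu(K)N.
$$
The kernel is positive, and $|5J\cap5J'|\le5\min(|J|,|J'|)$. Hence
\begin{align*}
\sum_jI(\theta_j)&\le\sum_{J,J'}\frac{|5J\cap5J'|}{|J|\,|J'|}\,I(w_J\mu,w_{J'}\mu)\\
&\le\sum_{J'}\frac{10}{|J'|}\sum_{\substack{J:\ |J|\le|J'|\\ 5J\cap5J'\ne\emptyset}}I(w_J\mu,w_{J'}\mu).
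\end{align*}
For a given $J'$, the intervals $J$ in the inner sum lie in at most nine dyadic intervals of length $|J'|$. By \eqref{eq:Frostman} and \eqref{eq:cJ}, the sum of the corresponding measures $w_J\mu$ has potential at most $C|J'|$. Thus
$$
\sum_jI(\theta_j)\le C\sum_{J'}\int w_{J'}\,d\mu\le C\int c_{J_0}\,d\mu\le CN.
$$
The constants in both estimates are independent of $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.reference}]
Let $\rho=\nu|_K$. The function $p_r\rho$ is lower semicontinuous and positive on $K=\supp\rho$, so it is bounded away from zero there. It is finite, since $p_r\rho\le\delta_rL$ on $K$. Put $\mu'=\rho/p_r\rho$. By symmetry of the kernel,
$$
\int p_r\mu'\,d\rho=\int p_r\rho\,d\mu'=\nu(K).
$$
So the compact set $K'=\{z\in K\mid p_r\mu'(z)\le2\}$ has $\nu(K')\ge\nu(K)/2$. Take $\mu=\mu'|_{K'}$. Then $\int\delta_rL\,d\mu\ge\int p_r\rho\,d\mu=\nu(K')$.

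We have $p_r\mu\le12$ everywhere, by the classical weak maximum principle. Indeed, given $z$, divide the plane into six closed sectors of angle $\pi/3$ with vertex $z$. In each sector that meets $K'$, let $z_i$ be a point of $K'$ nearest to $z$. Every $w\in K'$ in this sector satisfies $|w-z_i|\le|w-z|$, so $p_r\mu(z)\le\sum_ip_r\mu(z_i)\le12$. Integrating this bound over $D$ with respect to area gives $|\mu|\le Cr^{-2}$. This proves~(1).

For (2), let $\tau$ be the restriction of $\frac1{2\pi}\Delta V$ to the closed $\frac12\dist(K,\partial D)$-neighbourhood of $K$. Then $\delta_rV=p_r\tau$ on $K$, and by (P3)
$$
\int\delta_rV\,d\mu=\int p_r\mu\,d\tau\le12|\tau|\le C.
$$
To estimate the potential at $z\in D$, write
$$
\log\frac1{|z-w|}=\log^+\frac r{|z-w|}+\log\frac1{\max(r,|z-w|)}.
$$
As $\delta_rV\le2$, the first term contributes at most $24$. If $|w-\zeta|\le r$, then the second term is at most $\log\frac2{|z-\zeta|}$. So it contributes at most
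$$
\int\log\frac2{|z-\zeta|}\,p_r\mu(\zeta)\,d\tau(\zeta)\le12\int\log\frac2{|z-\zeta|}\,d\tau(\zeta)\le C,
$$
again by (P3).
\end{proof}

\section{Cutting the product}\label{s.cutting}

This section is devoted to Proposition~\ref{p.partition}. We cut the product at well chosen sites and use norms in which submultiplicativity is an equality at the parameter $z$. On a circle around $z$ it is still an inequality, and this bounds $\delta_rL(z)$.

Let $r$ be given; it will be specified in Lemma~\ref{l.cut}. Fix $z\in K$. For almost every $\omega$, the hyperplanes $H_j=H(\sigma^j\omega,z)$ exist and satisfy $T_{a,b}(z)H_a=H_b$. Moreover, with $y_n=y(T_n(\omega,z),H_0)$,
\begin{equation}\label{eq:generic}
\frac{y_n}n\to L(z),\qquad\frac1n\,\cM_r\log\|T_n\|(z)\to\cM_rL(z),
\end{equation}
and the atypical sites have frequency at most $\eps$. These facts follow from \eqref{eq:Oseledets}, from Fubini's theorem with bounded convergence, and from the Birkhoff theorem. Fix such an $\omega$. We take $N$ so large that $[0,n)$ contains at most $2\eps n$ atypical sites for all $n\ge N$.

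The cuts will be made at sites of the following kind, a variant of the hyperbolic times of Pliss and Pesin.

\begin{defn}
A site $j\ge0$ is \emph{regular} if every interval $W\subset[0,\infty)$ containing $j$ has at most $1000\eps|W|$ atypical sites.
\end{defn}

\begin{lemma}\label{l.regular}
If $J$ is admissible, then $3J$ contains at most $|J|/10$ sites that are not regular.
\end{lemma}

\begin{lemma}\label{l.cut}
There are constants $C$ and $\ell_0$ such that the following holds.
\begin{enumerate}
\item If $a_0<\dots<a_q$ are regular and $a_i-a_{i-1}\ge\ell_0$ for all $i$, then
$$
\cM_r\log\|T_{a_0,a_q}\|(z)-(y_{a_q}-y_{a_0})\le C+C\sum_{i=1}^q\delta_rv_{a_{i-1},a_i}(z).
$$
\item For each $\ell$ there is $r>0$, independent of $\omega$ and $z$, such that $\delta_rv_{a,b}(z)\le Cr^2$ whenever $a<b$ are regular and $b-a\le3\ell$.
\end{enumerate}
\end{lemma}

Let us first deduce the proposition from these two lemmas. Regular sites depend on $z$, whereas the functions $V_J$ do not. To pass from the former to the latter, we choose the cuts at random.

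\begin{proof}[Proof of Proposition~\ref{p.partition}]
Let $\ell\ge5\ell_0$, and let $r$ be as in Lemma~\ref{l.cut}(2). Take a maximal set of regular sites with mutual distances at least $\ell_0$, and call its elements \emph{marked}. For $J\in\mathcal Q$, let $J^-$ and $J^+$ be the left and right thirds of $3J$. By Lemma~\ref{l.regular}, each of them has at least $|J|/2$ regular sites at distance at least $\ell_0$ from its ends. So each contains at least $|J|/(4\ell_0)$ marked sites. Choose marked sites $a_J\in J^-$ and $b_J\in J^+$ uniformly, with all choices independent. The real segments $[a_J,b_J]$ have a union $[a,b]$ with
$$
[4N,5N]\subset[a,b]\subset[3N,6N].
$$

List the intervals of $\mathcal Q$ in order of non-increasing length. Assign to $J$ the closures of the components of $[a_J,b_J]$ that remain after the segments of all earlier intervals are removed. These \emph{pieces} tile $[a,b]$, and there are at most $2N/\ell$ of them. The endpoints of a piece assigned to $J$ lie in $3J$, and were chosen by intervals of length at least $|J|$.

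Since $\|T_b\|\le\|T_{a,b}\|\,\|T_a\|$, relations \eqref{eq:generic} give
$$
\cM_r\log\|T_{a,b}\|(z)-(y_b-y_a)\ge(b-a)\,\delta_rL(z)-o(N)\ge N\delta_rL(z)-o(N),
$$
uniformly in all the choices. By Lemma~\ref{l.cut}(1),
\begin{equation}\label{eq:pieces}
N\delta_rL(z)\le C\sum_{\text{pieces }[x,x']}\delta_rv_{x,x'}(z)+o(N).
\end{equation}
By Lemma~\ref{l.cut}(2), the pieces assigned to intervals of length $\ell$ contribute at most $Cr^2N/\ell$.

Now let $|J|>\ell$. A given site is eligible for at most two dyadic intervals $J'$ of each length, and each of them chooses it with probability at most $4\ell_0/|J'|$. The sum of these probabilities over $|J'|\ge|J|$ is at most $16\ell_0/|J|$. Two distinct sites must come from two distinct, hence independent, choices. So a given segment $[x,x']$ is a piece assigned to $J$ with probability at most $(16\ell_0/|J|)^2$. The expected contribution of $J$ to \eqref{eq:pieces} is therefore at most $Cc_J(z)$. Taking the expectation of \eqref{eq:pieces} over the choices completes the proof.
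\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.regular}]
The interval $5J_0\subset[0,7N)$ has at most $14\eps N$ atypical sites. Any other admissible interval $J'$ has a parent $\widehat{J'}$ that is not heavy, and $5J'\subset5\widehat{J'}$. So for every admissible $J'$, the interval $5J'$ has at most $40\eps|J'|$ atypical sites.

Let $W\subset[0,\infty)$ be an interval that meets $3J$, with $|W|\ge|J|$. If $|W|\le N$, then $W\subset5J'$ for the dyadic interval $J'\supset J$ with $|W|\le|J'|<2|W|$. If $|W|>N$, then $W\subset[0,7|W|)$. In both cases $W$ has at most $80\eps|W|$ atypical sites.

Hence every non-regular site of $3J$ lies in an interval $W$ that is shorter than $J$, is thus contained in $5J$, and has more than $1000\eps|W|$ atypical sites. From these intervals choose a subcover of multiplicity at most two. Its total length is at most $2\cdot40\eps|J|/(1000\eps)<|J|/10$.
\end{proof}

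\begin{proof}[Proof of Lemma~\ref{l.cut}]
\emph{Step 1: contraction near a regular site.}
Put $\kappa(a,b)=\kappa(T_{a,b}(z),H_a)$. The function $\log\kappa(a,b)$ is subadditive, and its modulus is at most $4(b-a)\log M$. Cut $[a,b]$ into blocks of length $n_0$, and average over the $n_0$ possible offsets. This gives
\begin{align*}
\log\kappa(a,b)&\le C+\frac1{n_0}\sum_{i=a}^{b-1}\log\kappa(i,i+n_0)\\
&\le C-\gamma(b-a)+(\gamma+4\log M)\,\#\{\text{atypical sites in }[a,b)\}.
\end{align*}
By \eqref{eq:eps}, for every regular $j$ and all $0\le a\le b$,
\begin{equation}\label{eq:kappa}
\kappa(a,b)\le C\exp\Big(-\gamma(b-a)+\frac\gamma{10}\diam\{a,b,j\}\Big).
\end{equation}

\emph{Step 2: block diagonalization at $z$.}
Choose unitary matrices $R_j$ that map the span of the last $d-1$ basis vectors onto $H_j$. With a suitable choice of their phases,
$$
R_{j+1}^{-1}A(\sigma^j\omega,z)R_j=e^{y_{j+1}-y_j}\begin{pmatrix}1&0\\ \beta_j&B_j\end{pmatrix},\qquad|\beta_j|\le M^2.
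$$
Write $B_{a,b}=B_{b-1}\cdots B_a$. In these bases, apply $\wedge^2T_{a,b}(z)$ to $e_1\wedge u$ for a unit vector $u\perp e_1$. The image has norm at least $e^{2(y_b-y_a)}|B_{a,b}u|$. Hence
\begin{equation}\label{eq:B}
\|B_{a,b}\|\le\kappa(a,b).
\end{equation}
Define $g_0=0$ and $g_{i+1}=\beta_i+B_ig_i$, and put
$$
Q_i=R_i\begin{pmatrix}1&0\\g_i&\mathrm{Id}\end{pmatrix},\qquad
\wT_{a,b}(w)=e^{-(y_b-y_a)}\,Q_b^{-1}\,T_{a,b}(w)\,Q_a.
$$
The matrices $Q_i$ do not depend on $w$. The functions $\wT_{a,b}$ are holomorphic in $D$, they satisfy $\wT_{a,b'}=\wT_{b,b'}\wT_{a,b}$, and
$$
\wT_{a,b}(z)=\diag(1,B_{a,b}).
$$
Since $|g_i|\le M^2\sum_{h=1}^i\kappa(h,i)$, estimate \eqref{eq:kappa} gives
\begin{equation}\label{eq:Q}
\|Q_i^{\pm1}\|\le Ce^{\gamma|i-j|/10}\qquad\text{for all $i\ge0$ and all regular }j.
\end{equation}

For a nowhere vanishing holomorphic matrix function $X(w)$, let $X^\#$ be the speed of the curve $[X(w)]$ in the projectivized space of matrices, with the Fubini--Study metric:
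$$
X^\#=\min_{x\in\C}\frac{\|X'-xX\|_{\HS}}{\|X\|_{\HS}},\qquad \Delta\log\|X\|_{\HS}=2(X^\#)^2.
$$
If $a$ and $b$ are regular, then $Q_a^{\pm1}$ and $Q_b^{\pm1}$ are bounded by \eqref{eq:Q}. So, everywhere in $D$,
\begin{equation}\label{eq:FS}
C^{-1}\Delta v_{a,b}\le(\wT_{a,b}^\#)^2\le C\,\Delta v_{a,b}.
\end{equation}

\emph{Step 3: proof of (1).}
Take a smooth function $\chi$ on the projectivized space of matrices, with $0\le\chi\le1$, that equals $1$ on $\{s_2\le s_1/2\}$ and is supported in $\{s_2<s_1\}$. For $X\neq0$ put
$$
\Phi(X)=\chi(X)\log\|X\|+(1-\chi(X))\log\|X\|_{\HS}.
$$
Then $\Phi(X)\ge\log\|X\|$, with equality if $s_2\le s_1/2$. The operator norm is smooth on $\{s_2<s_1\}$, so $\Phi-\log\|\cdot\|_{\HS}$ is a smooth function on the projective space. Its Levi form is bounded by a multiple of the Fubini--Study metric. Hence $\Delta(\Phi\circ X)\le C(X^\#)^2$ for holomorphic $X$. By \eqref{eq:FS} and \eqref{eq:Jensen}, for regular $a<b$,
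$$
\delta_r(\Phi\circ\wT_{a,b})(z)\le C\,\delta_rv_{a,b}(z).
$$
By \eqref{eq:kappa} and \eqref{eq:B}, we can choose $\ell_0$ so that $\|B_{a,b}\|\le1/2$ whenever $a$ is regular and $b-a\ge\ell_0$. Then $\Phi(\wT_{a,b}(z))=0$, and the last inequality becomes
$$
\cM_r(\Phi\circ\wT_{a,b})(z)\le C\,\delta_rv_{a,b}(z).
$$
Finally, for every $w\in D$,
$$
\log\|T_{a_0,a_q}(w)\|-(y_{a_q}-y_{a_0})\le C+\log\|\wT_{a_0,a_q}(w)\|\le C+\sum_{i=1}^q\Phi(\wT_{a_{i-1},a_i}(w)).
$$
Averaging over the circle $|w-z|=r$ gives~(1).

\emph{Step 4: proof of (2).}
Let $a<b$ be regular, and put $X_i=\wT_{i,i+1}'(z)$. Then
$$
\wT_{a,b}'(z)=\sum_{i=a}^{b-1}\diag(1,B_{i+1,b})\,X_i\,\diag(1,B_{a,i}).
$$
Using \eqref{eq:kappa}, \eqref{eq:B} and \eqref{eq:Q} with $j=a$ and with $j=b$, we get
\begin{gather*}
\|X_i\|\le Ce^{\gamma\min(i-a,\,b-i)/5},\\
\|B_{a,i}\|\le Ce^{-0.9\gamma(i-a)},\qquad\|B_{i+1,b}\|\le Ce^{-0.9\gamma(b-i)}.
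\end{gather*}
In each term of the sum, every block except the upper left entry contains a factor $B_{a,i}$ or $B_{i+1,b}$. So these three blocks of $\wT_{a,b}'(z)$ are bounded by $C$. The upper left entry $x$ satisfies $|x|\le Ce^{\gamma(b-a)/10}$, and hence $|x|\,\|B_{a,b}\|\le C$. Therefore
$$
\|\wT_{a,b}'(z)-x\wT_{a,b}(z)\|_{\HS}\le C,\qquad\|\wT_{a,b}(z)\|_{\HS}\ge1.
$$
By \eqref{eq:FS}, $\Delta v_{a,b}(z)\le C$.

For $b-a\le3\ell$, the gradient of $\Delta v_{a,b}$ is bounded in $D$ by a constant depending only on $A$ and $\ell$. So if $r$ is small enough in terms of $\ell$, then $\Delta v_{a,b}\le C+1$ on the disc $|w-z|\le r$. Now (2) follows from~\eqref{eq:Jensen}.
\end{proof}

This completes the proof of Proposition~\ref{p.measures}, and with it that of Theorem~\ref{t.lower}.

\section{Zero capacity and the upper bound}\label{s.upper}

The upper bound rests on the next lemma. It says that the exceptional set is polar wherever $L$ is harmonic, even if harmonicity holds only on a set cut out by a Sobolev function.

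\begin{lemma}\label{l.polar}
Assume \eqref{eq:Dini}. Let $\varphi\in H^1$ have compact support in $D$, with $0\le\varphi\le1$ and $\varphi=0$ $\nu$-almost everywhere. Then $S_e(\omega)\cap\{\varphi>0\}$ is almost surely polar.
\end{lemma}

We also need the inclusion mentioned in the introduction. It follows from the upper bound of Craig and Simon~\cite{CS}.

\begin{lemma}\label{l.inclusion}
Almost surely $S_0(\omega)\subset S_e(\omega)$.
\end{lemma}

\begin{proof}
Fix $n_1$. The functions $\log\|{\wedge}^2T_{n_1}(\omega,\cdot)\|$ are locally equicontinuous, so almost surely their Birkhoff averages converge for all $z$ simultaneously. By subadditivity, for all $z$,
$$
\limsup_{n\to\infty}\tfrac1n\log\|{\wedge}^2T_n(\omega,z)\|\le\tfrac1{n_1}\E\log\|{\wedge}^2T_{n_1}(\cdot,z)\|.
$$
As $n_1\to\infty$, the right hand side tends to $\lambda_1(z)+\lambda_2(z)$. Since $s_2/s_1=\|{\wedge}^2T\|/\|T\|^2$, this ratio decays exponentially along $T_n$ for every $z\in G\setminus S_e(\omega)$.
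\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.formula}]
Let $\overline\cC$ be the closure in $H^{-1}$ of the union of the cones $\cC(K)$ over all compact $K\subset D$. Its polar cone consists of the functions $\varphi\in H^1$ with $\varphi\le0$ $\nu$-almost everywhere. Take a dense sequence $\varphi_i$ in this polar cone. Take also smooth cut-off functions $0\le\chi_j\le1$, compactly supported in $D$, such that the sets $\{\chi_j>0\}$ cover $D$. Apply Lemma~\ref{l.polar} to all the functions $\chi_j\min(\varphi_i^+,1)$. We obtain that almost surely $\varphi_i\le0$ on $S_e(\omega)$ outside a polar set, for every $i$.

Fix such an $\omega$. Let $U$ be open, and let $\theta\in\Proba(S_e(\omega)\cap U)$ have finite energy. Then $\theta$ does not charge polar sets, so $\int\varphi_i\,d\theta\le0$ for all $i$. By the bipolar theorem, $\theta\in\overline\cC$. Thus $\theta$ is the limit in $H^{-1}$ of positive measures $\mu_n\ll\nu$. Restrict them to a compact neighbourhood of $\supp\theta$ in $U$. By (P1), the masses of the restrictions tend to $1$, and their energies are at most $I(\theta)+o(1)$. Hence $e^{-I(\theta)}\le\Ca_\nu(U)$. This proves the first statement.

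Now suppose that $\nu(D\setminus G)=0$. Apply Theorem~\ref{t.lower} to the countably many sets $U'\cap G$, where $U'\subset D$ is a finite union of rational discs. Any compact subset of $U$ lies in such a set $U'\subset U$. So almost surely $\Ca(S_0(\omega)\cap U)\ge\Ca_\nu(U)$ for every open $U$. Together with Lemma~\ref{l.inclusion}, this gives~\eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.polar}]
Let $u_n=\frac1n\log\|T_n\|_{\HS}$, and let $e_n$ be the supremum of $\E|u_n(z)-L(z)|$ over $z\in\supp\varphi$. By \eqref{eq:Dini}, $\sum_ne_n/n<\infty$.

Let $u$ be a smooth function and $f=u-L$. By (P3), $\varphi^2f\in H^1$, and this function vanishes $\nu$-almost everywhere. Integrate the identity
$$
|\nabla(\varphi f)|^2=f^2|\nabla\varphi|^2+\nabla(\varphi^2f)\cdot\nabla f
$$
by parts. By (P2), the term with $\Delta L$ vanishes, and we get the Caccioppoli identity
\begin{equation}\label{eq:Cacc}
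\|\nabla(\varphi f)\|_2^2=\int f^2|\nabla\varphi|^2-\int\varphi^2f\,\Delta u,
\end{equation}
with integrals taken with respect to area.

First take $u=\E u_n$. Then $\Delta u\ge0$, and $0\le f\le e_n$ on $\supp\varphi$ by subadditivity. So \eqref{eq:Cacc} gives $\|\nabla(\varphi f)\|_2\le e_n\|\nabla\varphi\|_2$, and hence $\|\varphi\nabla f\|_2\le2e_n\|\nabla\varphi\|_2$. As $\int\varphi^2d\nu=0$,
$$
\E\int\varphi^2\Delta u_n=-2\int\varphi\,\nabla\varphi\cdot\nabla f\le4e_n\|\nabla\varphi\|_2^2.
$$
Next take $u=u_n$ in \eqref{eq:Cacc}. Since $|u_n-L|\le C$ and $\Delta u_n\ge0$, we obtain
$$
\E\|\varphi\cdot(u_n-L)\|_{H^1}^2\le Ce_n\|\varphi\|_{H^1}^2.
$$

Fix $q\in(1,2)$, and for large $j$ let $n_j$ minimize $e_n$ over $q^j\le n<q^{j+1}$. Then $\sum_je_{n_j}<\infty$. By (P2), almost surely $u_{n_j}\to L$ on $\{\varphi>0\}$ outside a polar set. Since $A^{\pm1}$ is bounded, $|u_n-u_{n_j}|\le C(q-1)$ for $q^j\le n<q^{j+1}$. Letting $q\to1$ along a sequence completes the proof.
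\end{proof}

\section{Random, real and quasi-periodic families}\label{s.applications}

We start with independent matrices. The Dini condition for them follows from Le Page's contraction argument (see~\cite[Chapter~V]{BL}). We recall it in order to check uniformity in the parameter.

\begin{proof}[Proof of Theorem~\ref{t.random}]
We may assume that $k=1$. Fix $z_0\in D$. By irreducibility and the Furstenberg--Kifer theorem~\cite{FK}, $\frac1n\E\log|T_n(z_0)v|\to\lambda_1(z_0)$ uniformly in unit vectors $v$. As $\lambda_1>\lambda_2$, for some $n_1$ the quantity
$$
R=\frac{\|{\wedge}^2T_{n_1}\|}{|T_{n_1}v|\,|T_{n_1}v'|}
$$
satisfies $\E\log R\le-1$ for all unit $v,v'$ and all $z$ near $z_0$. Since $\log R$ is bounded, for some $\alpha\in(0,1)$ the expectation $\E R^\alpha$ is less than $1$, uniformly in $v,v',z$.

The matrix $T_{n_1}$ multiplies the projective distance $|v\wedge v'|$ by at most $R$. So the powers of the Markov operator $Pf([v])=\E f([Av])$ contract the $\alpha$-H\"older seminorm exponentially, uniformly in $z$ near $z_0$. For $f([v])=\E\log(|Av|/|v|)$, the functions $P^nf$ thus converge exponentially fast to a constant $b(z)$. We have $f-b=g-Pg$, where $g=\sum_{n\ge0}(P^nf-b)$ is uniformly bounded.

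It follows that $\log|T_nv|-nb$ differs by a bounded amount from a martingale with bounded increments. Letting $v$ run over a basis, we get $\E\,\big|\log\|T_n\|-nb(z)\big|\le C\sqrt n$ near $z_0$. Hence $b=L_1$, condition \eqref{eq:Dini} holds, and Theorem~\ref{t.formula} applies.
\end{proof}

For a real parameter we have to bound the mass of $\nu_1$ on the real line from below. We do this by counting real zeros of matrix coefficients; compare the equidistribution theorems of~\cite{DD}.

\begin{lemma}\label{l.Crofton}
Let $A$ be real on a compact interval $J\subset D\cap\R$. Let $v$ be a uniformly distributed unit vector in $\R^d$, independent of $\omega$, and let $t_n(a)$ be the speed of the spherical curve $\xi_n(a)=T_n(a)v/|T_n(a)v|$. Then
$$
\nu_1(J)\ge\limsup_{n\to\infty}\frac1{\pi n}\int_J\E\,t_n(a)\,da.
$$
\end{lemma}

\begin{proof}
Let $v'$ be an independent copy of $v$, and put $f_n(z)=(v')^{\top}T_n(z)v$. For any complex matrix $T\neq0$, the mean of $\log|(v')^\top Tv|$ over $v,v'$ is $\log\|T\|+O(1)$, with a constant depending only on $d$. (For the lower bound, replace $T$ by the larger of its real and imaginary parts.) Hence $\frac1n\E\log|f_n|\to L_1$ pointwise and locally boundedly.

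Taking Laplacians, we see that the expected zero counting measures of $f_n$, divided by $n$, converge vaguely to $\nu_1$. Since $J$ is compact, $\nu_1(J)$ is at least the upper limit of their values on $J$. By Crofton's formula, the expected number of distinct zeros of $f_n$ in $J$ equals the expected length of $\xi_n|_J$ divided by $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.real}]
(1) The increment of the rotation number over $[a,b]\subset J$ is the almost sure limit of the increment of $\frac1{\pi n}\arg\xi_n$ over $[a,b]$. The length of a curve on the unit circle is at least the modulus of the increment of its argument. So Lemma~\ref{l.Crofton} and Fatou's lemma give $\nu_1(J)>0$. As $J\subset G_1$, Theorem~\ref{t.lower} applies.

(2) Fix $a\in J$ for which both non-degeneracy assumptions hold, and write $B=B_1(a)$, $B'=B_1'(a)$. Let $(\xi,\tau)$ be a uniformly distributed orthonormal pair, independent of $B_1$. Let $\Pi$ be the orthogonal projection onto $(B\xi)^\perp$, and put
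$$
X=\frac{\Pi B\tau}{|B\xi|},\qquad Y=\frac{\Pi B'\xi}{|B\xi|}.
$$
The law of $(\xi_n(a),\xi_n'(a))$ is $O(d)$-invariant. Therefore $t_{n+1}=t_{n+1}(a)$ has the law of $|t_nX+Y|$, with $(X,Y)$ independent of $t_n$.

The vectors $X$ and $Y$ are bounded, and $(-X,Y)$ has the same law as $(X,Y)$. The spherical action of $B$ maps each great circle bijectively onto a great circle, so $\E|X|=1$. By our assumptions, $|X|$ is not almost surely constant and $Y$ is not almost surely zero. By isotropy, $\lambda_1=\E\log|B\xi|$ and $\lambda_1+\lambda_2=\E\log|B\xi\wedge B\tau|$. Thus $\lambda_2-\lambda_1=\E\log|X|<0$ by Jensen's inequality, that is, $a\in G_1$.

We claim that $\liminf_n\E t_n/n>0$. The function
$$
\psi(t)=\E|tX+Y|-t=\E\Big(\frac{|tX+Y|+|tX-Y|}2-t|X|\Big),\qquad t\ge0,
$$
is continuous, bounded and nonnegative, and $\E t_n=\sum_{i<n}\E\psi(t_i)$. Moreover, $\E\sqrt{t_{n+1}}\le\E\sqrt{|X|}\cdot\E\sqrt{t_n}+C$ with $\E\sqrt{|X|}<1$. So the sequence $\E\sqrt{t_n}$ is bounded.

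If the claim failed, a limit point of the Ces\`aro averages of the laws of $t_n$ would be a stationary law $\varpi$ with $\int\psi\,d\varpi=0$ and $\int\sqrt t\,d\varpi<\infty$. For $\varpi$-almost every $t$ we would then have $\E|tX+Y|=t$, and hence $\E\sqrt{|tX+Y|}\le\sqrt t$. Stationarity forces equality here, so $|tX+Y|=t$ almost surely. By symmetry, also $|tX-Y|=t$. Since $Y$ is not almost surely zero, $t\ne0$, and the triangle inequality gives $|X|\le1$. This is impossible, because $\E|X|=1$ and $|X|$ is not constant.

Apply Lemma~\ref{l.Crofton} to the subintervals of $J$. By the claim and Fatou's lemma, $\nu_1|_J$ dominates an absolutely continuous measure whose density is positive almost everywhere. Also, $G_1$ contains almost all of $J$. The equilibrium measure of $J$ is absolutely continuous, and its normalized restrictions to compact subsets of $J\cap G_1$ show that $\Ca_{\nu_1}(J\cap G_1)=\Ca(J)$. Theorem~\ref{t.lower} completes the proof.
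\end{proof}

For the last theorem we use two results of Avila, Jitomirskaya and Sadel. Let $\alpha$ and $B$ be as in Theorem~\ref{t.qp}, and let $\mathcal L(t)$ be the sum of the top $k$ exponents of the cocycle $B(\cdot+it)$. This is a convex function of $t$. By \cite[Theorem~1.3]{AJS}, it is affine on $(-\delta,0)$ and on $(0,\delta)$ for some $\delta>0$. By \cite[Theorem~1.2]{AJS}, if $\lambda_k>\lambda_{k+1}$, then it is affine near $0$ if and only if the cocycle has a dominated splitting of index $k$.

\begin{proof}[Proof of Theorem~\ref{t.qp}]
Suppose that there is a dominated splitting $E^+\oplus E^-$ with $\dim E^+=k$. Then, up to a bounded error, $\log\|{\wedge}^kB_n(x)\|$ is a Birkhoff sum of the continuous function $\log|\det B(x)|_{E^+(x)}|$. Unique ergodicity gives uniform convergence. Also, $s_k/s_{k+1}$ grows exponentially at every $x$, so (2) fails.

Suppose that there is no such splitting. Take $\Omega=\R/\Z$, $\sigma x=x+\alpha$ and $A(x,z)=B(x+z)$, with $z$ in a thin horizontal strip. Then $L_k(z)=\mathcal L(\operatorname{Im}z)$ and $\R\subset G_k$. The function $\mathcal L$ has a corner at $0$, so $\nu_k|_\R$ is a positive multiple of the Lebesgue measure. Hence $\Ca_{\nu_k}(J)=\Ca(J)$ for every bounded real interval $J$.

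Let $X\subset\R$ be the set described in (2). Then $S_0^k(x)\cap\R=X-x$. By Theorem~\ref{t.lower}, for almost every $x$ this set has full capacity in all intervals with rational endpoints, and hence in all intervals. The same is therefore true of $X$.
\end{proof}

\end{document}
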